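# A short proof of Positivity-hardness for weighted Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piribauer and Baier reduced the Positivity problem for linear recurrence sequences to eight threshold problems for Markov decision processes (MDPs), and to the computation of quantiles. We give a short, self-contained proof of their whole theorem. It uses one MDP with two small endings, in which every objective is governed by the probability of a single event. The thresholds are absolute constants. In a separate final section, we use the same MDP to show that these problems are undecidable.

## 1. The theorem

### Definitions

We use the conventions of [1]. An MDP is finite, with rational transition probabilities and integer weights on state–action pairs. Terminal states have no actions. Schedulers may be randomized and history-dependent, and sup and inf range over all schedulers. A *one-counter MDP* has weights in $\{-1,0,1\}$.

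The accumulated weight starts at 0. We write:

- $\mathit{Term}$ for the event that the accumulated weight becomes negative, and $T$ for the number of steps until this happens;
- $W$ for the total weight of a run that ends in a terminal state, *goal* or *fail*;
- $\mathrm{CVaR}_{1/2}(W)$ for the mean of the lower half of the distribution of $W$, splitting an atom if necessary;
- $x^+$ for $\max(x,0)$, and $[\,\cdot\,]$ for an indicator.

The two-sided problem has two non-negative weight functions, with totals $W_{goal}$ and $W_{fail}$.

An instance of *Positivity* is a rational sequence given by $u_0,\dots,u_{k-1}$ and a recurrence $u_{n+k}=\alpha_1u_{n+k-1}+\dots+\alpha_ku_n$. As in [1], the question is whether some $u_n$ is negative.

**Theorem 1.** *Positivity reduces in polynomial time to each problem in the following table.*

| | Objective | Quantity | Problems |
|---|---|---|---|
| 1 | termination | $\Pr(\mathit{Term})$ | $\sup>1/2$; $\inf<1/2$ |
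| 2 | energy | $\Pr(\neg\mathit{Term})$ | $\sup>1/2$; $\inf<1/2$ |
| 3 | cost | $\Pr(W<0)$ | $\sup>1/2$; $\inf<1/2$ |
| 4 | termination time | $\mathbb E\,T$ | $\sup>11/2$; $\inf<11/2$ |
| 5 | conditional value-at-risk | $\mathrm{CVaR}_{1/2}(W)$ | $\sup>-3/2$; $\inf<-3/2$ |
| 6 | partial expectation | $\mathbb E(W\cdot[goal])$ | $\sup>3/4$ |
| 7 | conditional expectation | $\mathbb E(W\mid goal)$ | $\sup>0$ |
| 8 | two-sided partial expectation | $\mathbb E(W_{goal}[goal]+W_{fail}[fail])$ | $\sup>31/4$ |

*The weights lie in $\{-1,0,1\}$, or in $\{0,1,2\}$ in row 8. Under every scheduler, termination is almost sure in row 4, and reaching a terminal state is almost sure in the other rows. Moreover, an algorithm for computing quantiles of $W$ would decide Positivity.*

The minimizing versions of rows 6 and 7 follow by negating all weights.

### Previous work and what is new

With thresholds that depend on the input, Theorem 1 is the main result of Piribauer and Baier [1], extending [2]. Theirs is the only earlier proof I know. It makes three direct reductions, each with its own gadget for the initial values. Each reduction requires estimates identifying the optimal one of $k+1$ actions at every accumulated weight, and a threshold obtained by summing matrix series. Further gadgets handle minimal termination probabilities, termination times and row 8.

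The proof in Section 2 removes these steps by three changes.

1. **The initial values are biases of a coin.** The scheduler no longer has to select them, so no optimality estimates are needed.
2. **The scheduler's alternative to following the sequence is a fair coin.** The value of this alternative does not depend on the input, so there is no threshold to compute.
3. **The weight at the coin toss has a fixed distribution.** Each objective then depends only on the probability of heads at weight zero, so one reduction serves all of them.

The resulting MDPs have $2k+O(1)$ states. The scheduler makes one binary choice per run in rows 1–5, and at most two in rows 6–8.

From [1] I keep the geometric loading of the counter followed by a choice. I also adapt three small devices from [1]: making 0 the value-at-risk (row 5), adding a branch to the goal (row 7), and shifting all weights (row 8). Encoding a linear recurrence in a Markov chain is classical [3, 4, 5], and Lemma 1 proves the version we need.

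Section 3 proves undecidability, which [1] leaves open. It is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

A *core* $K$ is an unweighted MDP with state set $Q$, initial state $q_0$, no terminal states, and a payoff $b:Q\to\mathbb Q$. Let $Z_n$ be its state after $n$ steps, and put
$$V_n=\sup_\sigma \mathbb E^\sigma\, b(Z_n),\qquad S(K)=\sum_{n\ge0}4^{-n}V_n .$$

### Step 1. From a sequence to a core

**Lemma 1.** *From $(u_n)$ one can compute in polynomial time a core $K$ such that $S(K)>0$ if and only if some $u_n$ is negative.*

*Proof.* Let $e_1,\dots,e_k$ be the unit row vectors, let $\beta=(u_0,\dots,u_{k-1})^\top$, and let $A$ be the companion matrix, with rows $e_2,\dots,e_k,(\alpha_k,\dots,\alpha_1)$. Then $u_n=e_1A^n\beta$. Put $R=1+\sum_i|\alpha_i|$.

The states are $q_0$ and the vectors $0,\pm e_1,\dots,\pm e_k$.

- In $q_0$, the scheduler chooses between moving to $0$ and moving to $e_1$.
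- State $\pm e_i$ moves to $\pm\operatorname{sgn}(A_{ij})e_j$ with probability $|A_{ij}|/R$ for each $j$, and to $0$ with the remaining probability.
- State $0$ loops.

Put $b(q_0)=0$, and $b(z)=-z\beta$ for the vectors $z$.

The expected successor of a vector $z$ is $zA/R$. So the two choices give $\mathbb E\,b(Z_{n+1})=0$ and $\mathbb E\,b(Z_{n+1})=-u_n/R^n$, respectively. Hence $V_0=0$ and $V_{n+1}=(-u_n)^+/R^n$. ∎

### Step 2. Count up, count down, toss a coin

Let $K$ be any core. Dividing $b$ by a positive constant preserves the sign of $S(K)$, so assume $|b|\le1$. Add three states *up*, *heads* and *tails*.

- The initial state *up* has one action, of weight $+1$. It stays in *up* or moves to $q_0$, with probability $1/2$ each.
- In $q\in Q$, each action of $K$ gets weight $-1$ and its transition probabilities are halved. In addition, it moves to *heads* with probability $(1+b(q))/4$ and to *tails* with probability $(1-b(q))/4$.

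Let $N$ be the number of steps taken from *up*, and $L$ the number taken from states of $Q$. The run leaves $Q$ with weight $D=N-L$. Let $H$ be the event that it visits *heads*. For a scheduler $\sigma$, put
$$\delta=\Pr\nolimits^\sigma(H\text{ and }D=0)-\tfrac16 .$$

**Lemma 2.**

*(a) Under every scheduler, $\mathbb E N=\mathbb E L=2$ and $\mathbb E D^+=2/3$, and each of the events $D<0$, $D=0$, $D>0$ has probability $1/3$.*

*(b) $\sup_\sigma\delta=S(K)/8$.*

*Proof.* (a) Whatever the history and the action, each step ends the current phase with probability $1/2$. So $N$ and $L$ are independent, and each equals $n\ge1$ with probability $2^{-n}$. Therefore
$$\Pr(D=d)=\sum_{n\ge1}2^{-n}2^{-n-|d|}=2^{-|d|}/3,$$
and the claims follow.

(b) Condition on $N=n+1$, which has probability $2^{-n-1}$. The subsequent behaviour of $\sigma$ in $Q$ is a scheduler $\sigma_n$ for $K$. The event "$H$ and $D=0$" says that the run makes $n$ moves within $Q$ and then moves to *heads*. Its conditional probability is $2^{-n}(1+\mathbb E^{\sigma_n}b(Z_n))/4$. Summing over $n$ gives
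$$\delta=\frac18\sum_{n\ge0}4^{-n}\,\mathbb E^{\sigma_n}b(Z_n).$$
The scheduler knows $N$, so the $\sigma_n$ can be optimized separately. ∎

### Step 3. Two endings

**Lemma 3.** *For each problem in the table, with threshold $\vartheta$, one can compute from a core $K$ in polynomial time an MDP in which $\sup-\vartheta$, respectively $\vartheta-\inf$, has the same sign as $S(K)$.*

*Proof.* We complete the MDP of Step 2 so that each quantity in rows 1–5 equals $\vartheta+\delta$ or $\vartheta-\delta$ under every scheduler. Since $\Pr(D=0)=1/3$, exchanging *heads* and *tails* in the transitions out of $Q$ replaces $\delta$ by $-\delta$. So both signs are available, and Lemma 2(b) settles both problems of the row.

**First ending.** Add the deterministic transitions
$$\mathit{heads}\xrightarrow{\;-1\;}\mathit{tails}\xrightarrow{\;0\;}\mathit{goal},$$
so that $W=D-[H]$.

*Rows 1–3.* We have $W<0$ exactly if either $D<0$, or $H$ holds and $D=0$. The weight never increases after the first phase, so $\mathit{Term}$ is the event $W<0$. Hence
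$$\Pr(\mathit{Term})=\Pr(W<0)=\tfrac13+\tfrac16+\delta=\tfrac12+\delta,\qquad \Pr(\neg\mathit{Term})=\tfrac12-\delta .$$

*Row 4.* Give *goal* a loop of weight $-1$. Termination is now almost sure. It takes $N$ increments and $N+1$ decrements. The single step of weight 0 precedes termination exactly if $D-[H]\ge0$. So
$$\mathbb E\,T=2\,\mathbb EN+1+(\tfrac12-\delta)=\tfrac{11}2-\delta .$$

**Second ending.** Instead add states $r_{-1},r_0,r_1$, where $r_j$ moves to *goal* with weight $j$. With weight 0, *tails* moves to $r_0$, and *heads* moves to $r_{-1}$ or $r_1$ with probability $1/2$ each.

Then $\mathbb EW=\mathbb ED=0$. Every integer $d$ satisfies
$$\tfrac12(d-1)^++\tfrac12(d+1)^+=d^++\tfrac12[d=0],$$
and therefore
$$\mathbb E\,W^+=\tfrac23+\tfrac12(\tfrac16+\delta)=\tfrac34+\tfrac\delta2 .$$

*Row 5.* Both $\Pr(W<0)$ and $\Pr(W>0)$ are at most $\frac13+\frac12\cdot\frac13=\frac12$. So the lower half of the distribution consists of all negative outcomes, padded with zeros. Thus
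$$\mathrm{CVaR}_{1/2}(W)=2\,\mathbb E(W-W^+)=-\tfrac32-\delta .$$

*Row 6.* Redirect the $r_j$ to a new state in which the scheduler chooses, with weight 0, between *goal* and *fail*. Always $W\cdot[goal]\le W^+$, with equality if it chooses *goal* exactly when $W>0$. The supremum is therefore $\frac34+S(K)/16$.

*Row 7.* Add a new initial state to the MDP of row 6. With weight 0, it moves to *up* with probability $4/7$, and otherwise to a state that moves to *goal* with weight $-1$. The supremum of the partial expectation becomes
$$\tfrac47\left(\tfrac34+\tfrac{S(K)}{16}\right)-\tfrac37=\tfrac{S(K)}{28}.$$
The conditional expectation is the partial expectation divided by $\Pr(goal)\in[\frac37,1]$, so its supremum has the same sign.

*Row 8.* In the MDP of row 6, let $\mathit{wgt}_{goal}=\mathit{wgt}+1$ and $\mathit{wgt}_{fail}=1$. The payoff is then $W\cdot[goal]$ plus the length $N+L+3$ of the run. The expected length is 7 under every scheduler, so the supremum is $\frac{31}4+S(K)/16$. ∎

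Lemmas 1 and 3 give all the reductions in the table.

**Quantiles.** In the first ending, the largest integer $c$ with $\inf\Pr(W\ge c)\ge\frac12$ is negative if and only if $S(K)>0$. After exchanging *heads* and *tails*, the least integer $c$ with $\sup\Pr(W>c)\le\frac12$ is negative if and only if $S(K)\le0$. So computing either quantile decides Positivity.

This completes the proof of Theorem 1. ∎

## 3. A further consequence: undecidability

Lemma 3 holds for every core. A more elaborate core gives the following result.

**Theorem 2.** *Every problem in the table is undecidable. This remains true if the strict inequality is replaced by a non-strict one or by equality. The quantiles above are not computable.*

In particular, it is undecidable whether the termination value of a one-counter MDP is at least $1/2$. This answers a question left open in [6]. To my knowledge, Theorem 2 is new.

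It is undecidable whether a two-counter machine started with empty counters halts [7]. By Lemma 3, it therefore suffices to compute, from such a machine and a sign $\eta\in\{-1,1\}$, a core $K$ such that
$$S(K)=0\text{ if the machine runs forever,}\qquad \operatorname{sgn}S(K)=\eta\text{ if it halts.}\tag{1}$$

Balaji et al. [8] simulated counter programs by finite-horizon values, up to a common offset, to prove EXPTIME-hardness. The additional difficulty here is that the offset contributes to $S(K)$, which must be *exactly* zero for a non-halting computation. We cancel each contribution in advance.

### Recurrences with maxima

The next lemma perturbs the uniform distribution, as in [3, 5].

**Lemma 4.** *Let $C,d$ be positive integers and $\gamma=1/(4Cd(d+1))$. Let $v_0\in\mathbb Q^d$ and*
$$v_{n+1}(i)=\max_{\ell\in\Lambda_i}\ell(v_n)\qquad(1\le i\le d),$$
*where each $\Lambda_i$ is a finite nonempty set of linear forms with rational coefficients in $[-C,C]$. Put $s_n=\sum_iv_n(i)$. One can compute a core $K$ with*
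$$S(K)=\frac1{3(d+1)}\sum_{n\ge0}\gamma^ns_n .$$

*Proof.* Put $\varepsilon=4\gamma$, $v_n(0)=0$ and $\Lambda_0=\{0\}$. The states are $0,\dots,d$, the initial state is 0, and $b=v_0$. For a form $\ell$ with coefficients $\ell_1,\dots,\ell_d$, put $\ell_0=-(\ell_1+\dots+\ell_d)$.

State $i$ has one action for each $\ell\in\Lambda_i$, which moves to $j$ with probability $\frac1{d+1}+\varepsilon\ell_j$. These numbers are non-negative and sum to 1.

Let $B_n=\frac1{d+1}\sum_{j<n}\varepsilon^js_j$. The optimal expected payoff after $n$ steps from state $i$ is $B_n+\varepsilon^nv_n(i)$. This follows by backward induction from
$$\sum_{j=0}^d\Big(\frac1{d+1}+\varepsilon\ell_j\Big)\big(B_n+\varepsilon^nv_n(j)\big)=B_{n+1}+\varepsilon^{n+1}\ell(v_n).$$
Thus $V_n=B_n$. Since $\|v_n\|_\infty\le(Cd)^n\|v_0\|_\infty$, the terms $\varepsilon^js_j$ are bounded. We may therefore exchange the summations in $\sum_n4^{-n}B_n$ and use $\sum_{n>j}4^{-n}=4^{-j}/3$. ∎

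### Proof of Theorem 2

**Arithmetic encoding.** We use the classical encoding of Minsky and Conway [7, 9]. Let the machine have instructions $0,\dots,I-1$ and start at instruction 0. Let the halting instruction loop without changing the counters. Encode instruction $i$ with counter values $a,a'$ by $c=I\,2^a3^{a'}+i$, and put $m=6I$.

The residue $r=c\bmod m$ determines $i$ and which counters are zero. It therefore determines the next instruction $i'$ and a factor $f\in\{1,2,3,\frac12,\frac13\}$ such that the next code is $f\cdot(c-i)+i'$. So the computation is a sequence of positive integers $c_0=I$, $c_{j+1}=g(c_j)$, where
$$g(c)=\mu_r\lfloor c/m\rfloor+\nu_r\qquad(r=c\bmod m).$$
Here $\mu_r=fm$ and $\nu_r=f\cdot(r-i)+i'$ are non-negative integers. Put $h(c)=1$ if $c\bmod I$ is the halting instruction, and $h(c)=0$ otherwise. This also depends only on $c\bmod m$.

**Computing $\lambda^{g(t)}$ linearly.** For $0<\lambda<1$ and an integer $t\ge0$, define the $m\times m$ array
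$$w_\lambda(t)_{r,r'}=\lambda^{\mu_r\lfloor t/m\rfloor+\nu_r}\,[\,t\bmod m=r'\,]\qquad(0\le r,r'<m).$$
Its only nonzero diagonal entry is $\lambda^{g(t)}$, in row $t\bmod m$.

A fixed linear map takes $w_\lambda(t)$ to $w_\lambda(t+1)$. It shifts the columns cyclically, and multiplies the entry of row $r$ by $\lambda^{\mu_r}$ when that entry wraps around.

**The simulation.** Let $\gamma\in(0,\frac12]$ be a rational to be fixed below. Divide time $n=0,1,\dots$ into consecutive rounds $j=0,1,\dots$, where round $j$ has steps $t=0,\dots,c_j$. Put $h_0=0$ and $h_{j+1}=h(c_j)$. If $n$ is step $t$ of round $j$, define
$$\tau_n=2^{t-c_j},\qquad z_n=[t=c_j],\qquad y_n=[t=0]\,(1-\eta h_j)\,\gamma^{c_j},$$
$$x_n=\big(1,\ \tau_n,\ y_n,\ w_{1/2}(t),\ w_\gamma(t)\big)\in[0,1]^p,\qquad p=2m^2+3 .$$
Thus $\tau$ is a timer and $z$ signals its expiry. The coordinate $y$ will cancel the contribution of $z$ in advance.

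We have
$$z_n=\max(0,\,2\tau_n-1)\qquad\text{and}\qquad x_{n+1}=F_{z_n}x_n,$$
where $F_0$ and $F_1$ are the following matrices. Both preserve the first coordinate and have entries in $[0,2]$.

- $F_0$ doubles $\tau$, sets $y$ to 0, and advances both arrays.
- $F_1$ sets $\tau$ to $\sum_r(w_{1/2})_{r,r}$ and $y$ to $\sum_r(1-\eta h(r))(w_\gamma)_{r,r}$. It resets each array $w_\lambda$ to $w_\lambda(0)$ times the first coordinate.

Indeed, at $t=c_j$ these two sums equal $2^{-c_{j+1}}$ and $(1-\eta h_{j+1})\gamma^{c_{j+1}}$.

**Switching by maxima.** Let $\varphi$ be a linear form on $\mathbb R^p$ with coefficients in $[-2,2]$. Then $|\varphi(F_0x_n)-\varphi(F_1x_n)|\le4p^2$. Since $z_n\in\{0,1\}$, it follows that
$$\varphi(x_{n+1})=\max\big\{\varphi(F_0x_n)-4p^2z_n,\ \ \varphi(F_1x_n)-4p^2(1-z_n)\big\}.\tag{2}$$
Read the constant 1 as the first coordinate of $x_n$. Both arguments of the maximum are then linear forms in $(x_n,z_n)$, with coefficients of absolute value at most $8p^2$.

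Let $\psi(x)=-y-\sum_ix(i)$, where $y$ is the third coordinate of $x$, and put
$$v_n=(x_n,\ z_n,\ \psi(x_n)).$$
Apply (2) to each coordinate of $x$, to $\psi$, and to $2\tau-1$. In the last case, also include the zero form in the maximum to obtain $z_{n+1}$. This shows that $(v_n)$ satisfies a recurrence as in Lemma 4, with $d=p+2$ and $C=8p^2$. These two numbers do not depend on $\gamma$, so we may now fix $\gamma$ as in that lemma.

**Cancellation.** By the choice of $\psi$, we have $s_n=z_n-y_n$. If round $j$ starts at time $n_j$, its contribution to $\sum_n\gamma^ns_n$ is
$$\gamma^{n_j+c_j}-\gamma^{n_j}(1-\eta h_j)\gamma^{c_j}=\eta\,h_j\,\gamma^{n_j+c_j}.$$
Some $h_j$ equals 1 if and only if the machine halts. So the core given by Lemma 4 satisfies (1).

Taking $\eta=1$ proves the claims about strict inequalities, equality and quantiles. Taking $\eta=-1$ proves the claim about non-strict inequalities. ∎
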